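\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Me}{\overline{\mathcal{M}}_{1,1}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Lb}{\mathbb{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The moduli of semistable elliptic surfaces by long division]
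{Motive of the moduli of semistable \\ elliptic surfaces by long division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Han and Park that the stack $\Hom_n(\Pb^1,\Pc(a,b))$ has class $\Lb^{(a+b)n+1}-\Lb^{(a+b)n-1}$ in the Grothendieck ring of stacks, and has the corresponding weighted number of points over $\Fb_q$. The stack is the quotient by $\Gb_m$ of a space of pairs of polynomials with no common zero on $\Pb^1$. Dividing one polynomial by the other and removing the constant term of the quotient lowers a degree by one and splits off an affine line. Repeating this step leads to $\GL_2$. The argument works over every field. We deduce the exact count of semistable elliptic curves over $\Fb_q(t)$ of bounded discriminant in characteristic $\neq 2,3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An elliptic surface $X\to\Pb^1$ with a section is \emph{semistable} if its singular fibers are nodal curves. In characteristic $\neq 2,3$ such a surface has a Weierstrass equation $y^2=x^3+ux+v$, where $u$ and $v$ are sections of $\Oc(4n)$ and $\Oc(6n)$ with no common zero. The pair $(u,v)$ defines a morphism of degree $n$ from $\Pb^1$ to the weighted projective stack $\Pc(4,6)$.

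\medskip

Han and Park \cite{HP} counted these surfaces by computing the motive of the stack of degree $n$ morphisms $\Pb^1\to\Pc(a,b)$ for arbitrary weights. The goal of this paper is a simpler proof of their theorem. We write $\Lb$ for the class of the affine line, and $\#_q$ for the number of $\Fb_q$--points weighted by the inverse orders of their automorphism groups.

\begin{thm}[Motive and point count of $\Hom_n(\Pb^1,\Pc(a,b))$]\label{thm:main}
Let $a,b,n\ge1$. For every field $K$,
\[
[\Hom_n(\Pb^1,\Pc(a,b))]=\Lb^{(a+b)n+1}-\Lb^{(a+b)n-1}\quad\text{in }K_0(\mathrm{Stck}_K).
\]
For every finite field $\Fb_q$,
\[
\#_q(\Hom_n(\Pb^1,\Pc(a,b)))=q^{(a+b)n+1}-q^{(a+b)n-1}.
\]
\end{thm}

In \cite[Theorem 1]{HP} the first formula is proved in characteristic $0$, and the second in characteristic prime to $ab$. The weights $(4,6)$ give the moduli stack $\Lc_{1,12n}$ of stable elliptic fibrations over $\Pb^1$ of discriminant degree $12n$.

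\begin{cor}[Motive and point count of $\Lc_{1,12n}$]\label{cor:L}
For $n\ge1$ and in characteristic $\neq2,3$,
\[
[\Lc_{1,12n}]=\Lb^{10n+1}-\Lb^{10n-1},\qquad \#_q(\Lc_{1,12n})=q^{10n+1}-q^{10n-1}.
\]
\end{cor}

We also recover the arithmetic application in \cite{HP}. Let $\Zc_{\Fb_q(t)}(\Bc)$ be the number of isomorphism classes of semistable elliptic curves over $\Fb_q(t)$ whose discriminant has degree $12n>0$ and height $q^{12n}\le\Bc$.

\begin{thm}[The counting function $\Zc_{\Fb_q(t)}(\Bc)$]\label{thm:Z}
If $\mathrm{char}(\Fb_q)\neq2,3$ and $\Bc\ge1$, then
\[
\Zc_{\Fb_q(t)}(\Bc)\le 2\cdot\frac{q^{11}-q^9}{q^{10}-1}\cdot\bigl(\Bc^{5/6}-1\bigr),
\]
with equality exactly when $\Bc$ is a power of $q^{12}$.
\end{thm}

The proof of Theorem~\ref{thm:main} rests on one substitution. View $u,v$ as polynomials in $t$, divide to get $v=wu+r$, and for a scalar $c$ send
\[
(u,\;wu+r)\longmapsto(u,\;(tw+c)u+r).
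\]
This raises the degree of the second section by one and adds the free parameter $c$. In the range of degrees we need, it is reversible and does not change the common zeros on $\Pb^1$. So everything reduces to pairs of independent linear forms, that is, to $\GL_2$. The full argument consists of the standard presentation in Proposition~\ref{prop:quot} and Section~\ref{sec:count}. The rest of the paper concerns the application to elliptic surfaces.

\medskip

Earlier proofs sort all pairs of polynomials by the degree of their greatest common divisor and solve the resulting recursion. Han and Park follow Farb and Wolfson \cite{FW}, whose method goes back to Segal \cite{Segal}. The delicate point there is to compare each stratum with the product of a space of common factors and a space of coprime pairs. Park and Spink \cite{PS} proved that the multiplication map is a piecewise isomorphism by stratifying according to the entire run of the Euclidean algorithm, and so extended the motivic formula to characteristic prime to $ab$. The shortest form of the recursion known to us is that of Bryan, Elek, Manners, Salafatinos and Vakil \cite[Proposition 2.3]{BEMSV}. It treats based nowhere vanishing sections of ample vector bundles on $\Pb^1$ over any field, and it too relies on the product decomposition of the strata. Related factorizations underlie the motivic height zeta functions of \cite{BPS,Aytekin}.

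Our proof never extracts a common factor, so that decomposition is not needed. There is also no series to sum or invert, and no passage through monic or based pairs. The idea of counting coprime polynomials by altering the data of the Euclidean algorithm appears in the work of Benjamin and Bennett \cite{BB}. They change the last remainder to compare coprime with non-coprime pairs. We change the first quotient to compare coprime pairs of different degrees. The reduction from the stack to a space of pairs is the same as in \cite{HP}, and we include its proof.

\section{Semistable elliptic surfaces and their equations}\label{sec:fib}

In this section, we recall the classical facts used for Theorem~\ref{thm:Z}. Let $K$ be a perfect field of characteristic $\neq2,3$.

\begin{defn}
An \emph{elliptic surface} is a smooth projective surface over $K$ with a relatively minimal genus one fibration over $\Pb^1$ and a chosen section. Isomorphisms are over the identity of $\Pb^1$ and respect the section. The surface is \emph{semistable} if each geometric fiber is smooth (type $I_0$) or a cycle of $k\ge1$ rational curves with $k$ nodes (type $I_k$). Its \emph{discriminant degree} is then the total number of these nodes.
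\end{defn}

We use the following facts; see \cite[\S\S9.3, 10.1, 10.2]{Liu} and \cite[III.1, VII.5]{Silverman}.
\begin{enumerate}
\item[(E1)] Taking the generic fiber is a bijection from isomorphism classes of elliptic surfaces to isomorphism classes of elliptic curves over $K(t)$.
\item[(E2)] Elliptic curves over $K(t)$ are given by equations $y^2=x^3+ux+v$ with $u,v\in K(t)$ and $4u^3+27v^2\neq0$. The pairs giving a curve isomorphic to this one are $(f^4u,f^6v)$ with $f\in K(t)^\times$.
\item[(E3)] The fiber over a closed point $P$ has type $I_k$ for some $k\ge0$ if and only if $u,v$ can be chosen regular at $P$ and not both zero at $P$. For such a choice, $k=\ord_P(4u^3+27v^2)$.
\end{enumerate}

\section{Moduli stacks $\Hom_n(\Pb^1,\Pc(a,b))$ and $\Lc_{1,12n}$ as quotients}\label{sec:moduli}

In this section, we express the moduli problems in terms of pairs of polynomials. Let $K$ be any field.

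\begin{defn}
For $a,b\ge1$, let $\Pc(a,b)=[(\Ab^2\setminus0)/\Gb_m]$, where $\Gb_m$ acts with weights $a,b$. Its tautological line bundle $\Oc(1)$ is normalized so that the two coordinates are sections of $\Oc(a)$ and $\Oc(b)$. An $S$--point of $\Hom_n(\Pb^1,\Pc(a,b))$ is a morphism $\Pb^1_S\to\Pc(a,b)$ for which the pullback of $\Oc(1)$ has degree $n$ on every fiber over $S$.
\end{defn}

Let $V_m=H^0(\Pb^1,\Oc(m))$ be the affine space of polynomials in $t$ of degree at most $m$, with $V_{-1}=0$. An element of $V_m$ vanishes at $\infty$ when its coefficient of $t^m$ is zero. For $d,e\ge1$ put
\[
T_{d,e}=\{(u,v)\in V_d\times V_e:\ u,v\text{ have no common zero on }\Pb^1\},
\]
where zeros are taken over an algebraic closure. This is an open subvariety, the complement of the resultant hypersurface. On it $u\neq0$ and $v\neq0$, because every section of a line bundle of positive degree has a zero.

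\begin{prop}\label{prop:quot}
For $n\ge1$ we have $\Hom_n(\Pb^1,\Pc(a,b))\cong[T_{an,bn}/\Gb_m]$, where $\lambda\cdot(u,v)=(\lambda^au,\lambda^bv)$.
\end{prop}

\begin{proof}
Since $\Gb_m$--torsors correspond to line bundles, a morphism $\Pb^1_S\to\Pc(a,b)$ is a line bundle $M$ on $\Pb^1_S$ with sections of $M^{\otimes a}$ and $M^{\otimes b}$ that have no common zero. Let $\pi:\Pb^1_S\to S$ be the projection. By cohomology and base change, $N\mapsto(\pi^*N)(n)$ is an equivalence from line bundles on $S$ to line bundles on $\Pb^1_S$ of fiber degree $n$, with inverse $M\mapsto\pi_*(M(-n))$. By the projection formula, the two sections become sections of $V_{an}\otimes N^{\otimes a}$ and $V_{bn}\otimes N^{\otimes b}$ on $S$. They have no common zero on $\Pb^1_S$ exactly when they land in $T_{an,bn}$ under local trivializations of $N$. These are the data of an $S$--point of $[T_{an,bn}/\Gb_m]$.
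\end{proof}

Now suppose $\mathrm{char}(K)\neq2,3$. A \emph{stable elliptic fibration} over $\Pb^1$ is a family of stable one-pointed curves of genus one, that is, a morphism $\Pb^1\to\Me$, with smooth generic fiber. The equation $y^2=x^3+ux+v$ identifies $\Me$ with $\Pc(4,6)$ \cite[Proposition 3.6]{Hassett}, and the discriminant $\Delta=-16(4u^3+27v^2)$ is a section of $\Oc(12)$. For $(u,v)\in T_{4n,6n}$ we have $\Delta\neq0$, since otherwise a zero of $u$ would be a zero of $v$. Hence the stack of stable elliptic fibrations with discriminant of degree $12n>0$ is
\begin{equation}\label{eq:L}
\Lc_{1,12n}\cong\Hom_n(\Pb^1,\Pc(4,6)).
\end{equation}
The same pairs classify the smooth semistable surfaces.

\begin{prop}\label{prop:orbits}
Let $K$ be perfect of characteristic $\neq2,3$. The discriminant degree of a semistable elliptic surface is $12n$ for an integer $n\ge0$. For $n\ge1$, the isomorphism classes of these surfaces correspond bijectively to the $K^\times$--orbits on $T_{4n,6n}(K)$.
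\end{prop}

\begin{proof}
Represent an elliptic surface by a pair $(u,v)$ as in (E1) and (E2), and put $m_P=\min(\frac14\ord_Pu,\frac16\ord_Pv)$. Rescaling by $f$ adds $\ord_Pf$ to $m_P$. So by (E3) the surface is semistable if and only if every $m_P$ is an integer. In that case we can rescale to make $m_P=0$ for all $P\neq\infty$, and the $f$ which does this is unique up to $K^\times$. Then $u,v$ are coprime polynomials, and
\[
n:=-m_\infty=\max(\tfrac14\deg u,\tfrac16\deg v)
\]
is a nonnegative integer. For $n\ge1$ these conditions say exactly that $(u,v)\in T_{4n,6n}(K)$. By (E3), applied at $\infty$ to $(t^{-4n}u,t^{-6n}v)$, the nodes are counted by the zeros of $\Delta\in V_{12n}$ with multiplicity, so there are $12n$ of them. Conversely, every point of $T_{4n,6n}(K)$ has $\Delta\neq0$ and integral $m_P$, so it arises in this way.
\end{proof}

\section{Motive and point count of $\Hom_n(\Pb^1,\Pc(a,b))$ by long division}\label{sec:count}

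In this section, we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:L}. The field $K$ is again arbitrary.

\begin{defn}[{\cite[\S1]{Ekedahl}}]
The ring $K_0(\mathrm{Stck}_K)$ is generated by the classes of algebraic $K$--stacks of finite type with affine stabilizers, with product given by the fiber product over $K$. The relations are $[\Xc]=[\mathcal Y]+[\Xc\setminus\mathcal Y]$ for a closed substack $\mathcal Y$, and $[\mathcal E]=\Lb^r[\Xc]$ for a vector bundle $\mathcal E\to\Xc$ of rank $r$, where $\Lb=[\Ab^1]$. For $K=\Fb_q$ we set $\#_q(\Xc)=\sum_x1/|\Aut(x)|$, the sum being over the isomorphism classes in $\Xc(\Fb_q)$.
\end{defn}

The following lemma is standard; see \cite[\S1]{Ekedahl}.

\begin{lem}\label{lem:Gm}
Let $\Gb_m$ act on a $K$--variety $T$ with quotient stack $\Xc$. Then $\Lb-1$ is invertible and $[\Xc]=[T]/(\Lb-1)$. If $K=\Fb_q$, then $\#_q(\Xc)=|T(\Fb_q)|/(q-1)$.
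\end{lem}

\begin{proof}
The torsor $T\to\Xc$ is the complement of the zero section in a line bundle, so $[T]=(\Lb-1)[\Xc]$. The case $T=\Spec K$ shows that $\Lb-1$ is invertible. Line bundles on $\Spec\Fb_q$ are trivial, so $\Xc(\Fb_q)$ is the groupoid of the action of $\Fb_q^\times$ on $T(\Fb_q)$. The last claim is then the orbit--stabilizer formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:quot} and Lemma~\ref{lem:Gm}, it remains to find the class and the number of points of $T_{an,bn}$. We lower the larger degree one step at a time.

\begin{prop}\label{prop:step}
If $1\le d\le e$ and $e\ge2$, then $[T_{d,e}]=\Lb\,[T_{d,e-1}]$. If $K=\Fb_q$, then also $|T_{d,e}(\Fb_q)|=q\,|T_{d,e-1}(\Fb_q)|$.
\end{prop}

\begin{proof}
On both varieties $u\neq0$, so both are partitioned by $k=\deg u\in\{0,\dots,d\}$. Fix $k$, and let $U_k\subset V_d$ be the locally closed subvariety of polynomials of degree exactly $k$. Long division by $u$ inverts only the leading coefficient of $u$. So for $m\ge k-1$, and in particular for $m=e-1$ and $m=e$, the map
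\[
U_k\times V_{m-k}\times V_{k-1}\longrightarrow U_k\times V_m,\qquad(u,w,r)\longmapsto(u,\,wu+r)
\]
is an isomorphism of varieties. The map $(w,c)\mapsto tw+c$ is an isomorphism $V_{e-1-k}\times\Ab^1\to V_{e-k}$. Together they give an isomorphism
\begin{align*}
\Phi:U_k\times V_{e-1}\times\Ab^1&\longrightarrow U_k\times V_e,\\
(u,\;wu+r,\;c)&\longmapsto(u,\;(tw+c)u+r).
\end{align*}

We check on geometric points that $v=wu+r\in V_{e-1}$ and $v'=(tw+c)u+r\in V_e$ vanish at the same zeros of $u\in V_d$. At a finite zero of $u$, both take the value of $r$. If $u$ vanishes at $\infty$, then $k<d\le e$, so $\deg r<e-1$ and $\deg(cu+r)<e$. Hence the coefficient of $t^{e-1}$ in $v$ and the coefficient of $t^e$ in $v'$ both equal the coefficient of $t^{e-1}$ in $wu$.

Thus $\Phi$ restricts to an isomorphism between the open subvarieties
\[
\{(u,v)\in T_{d,e-1}:\deg u=k\}\times\Ab^1\;\cong\;\{(u,v')\in T_{d,e}:\deg u=k\}.
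\]
Adding over $k$ gives both claims.
\end{proof}

Since $T_{d,e}\cong T_{e,d}$, we may apply Proposition~\ref{prop:step} until both degrees equal $1$, which takes $d+e-2$ steps. Two linear forms have no common zero exactly when they are independent, so $T_{1,1}=\GL_2$. Its class is $(\Lb^2-1)(\Lb^2-\Lb)$, as it is the complement of a line subbundle in the trivial rank two bundle over $\Ab^2\setminus0$. Therefore
\begin{equation}\label{eq:T}
[T_{d,e}]=\Lb^{d+e-2}(\Lb^2-1)(\Lb^2-\Lb)\qquad(d,e\ge1),
\end{equation}
and $|T_{d,e}(\Fb_q)|$ is the same polynomial in $q$. Taking $(d,e)=(an,bn)$, we obtain
\[
[\Hom_n(\Pb^1,\Pc(a,b))]=\frac{[T_{an,bn}]}{\Lb-1}=\Lb^{(a+b)n+1}-\Lb^{(a+b)n-1},
\]
and likewise for $\#_q$ with $q$ in place of $\Lb$. This proves Theorem~\ref{thm:main}. By \eqref{eq:L}, Corollary~\ref{cor:L} is the case $(a,b)=(4,6)$. \qed

\begin{rmk}
Composing the maps $\Phi$ and refining the partitions shows more than \eqref{eq:T}. The varieties $T_{d,e}$ and $\GL_2\times\Ab^{d+e-2}$ can be cut into finitely many locally closed pieces which are isomorphic in pairs.
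\end{rmk}

\section{Counting semistable elliptic curves over $\Fb_q(t)$ by height}\label{sec:height}

In this section, we pass from the weighted count to the number of isomorphism classes. By (E1), counting semistable elliptic curves over $\Fb_q(t)$ is the same as counting semistable elliptic surfaces over $\Fb_q$. As in \cite{HP}, surfaces without singular fibers are left out.

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Let $n\ge1$. A point of $T_{4n,6n}(\Fb_q)$ has $u\neq0$ and $v\neq0$, so its stabilizer in $\Fb_q^\times$ is $\{\lambda:\lambda^4=\lambda^6=1\}=\{\pm1\}$. By Proposition~\ref{prop:orbits} and \eqref{eq:T}, the number of semistable elliptic surfaces of discriminant degree $12n$ is
\[
\frac{2\,|T_{4n,6n}(\Fb_q)|}{q-1}=2\,(q^{10n+1}-q^{10n-1}).
\]
With $N=\lfloor\frac1{12}\log_q\Bc\rfloor$, it follows that
\[
\Zc_{\Fb_q(t)}(\Bc)=\sum_{n=1}^N2\,(q^{10n+1}-q^{10n-1})=2\cdot\frac{q^{11}-q^9}{q^{10}-1}\cdot(q^{10N}-1).
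\]
Finally $q^{10N}\le\Bc^{5/6}$, with equality exactly when $\Bc=q^{12N}$.
\end{proof}

\end{document}
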